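\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\idop}{\partial_\ast(\mathrm{Id})}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\sLie}{\mathbf{s}\mathsf{Lie}}
\newcommand{\Q}{\bar{Q}}
\newcommand{\Qs}{\bar{\mathcal{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wo}[1]{\langle #1\rangle}

\title[Free spectral Lie algebras by elimination]
{The mod $2$ homology of free spectral Lie algebras by elimination}
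\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Antol\'{\i}n Camarena showed that the mod $2$ homology of a free
  spectral Lie algebra is free on its generators with respect to the
  bracket and Behrens's operations. We give a short algebraic proof,
  valid for all spectra, based on Lazard's elimination theorem. The
  case of a sphere and the relations among the operations, which were
  inputs to the original proof, are proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Goodwillie derivatives of the identity functor of pointed spaces
carry an operad structure, constructed by Ching \cite{Ching}. Algebras
for this operad $\idop$ are called \emph{spectral Lie algebras}. The
free one on a spectrum $Y$ is
\[ F_{\idop}(Y)=\bigvee_{n\ge1}
  \bigl(\partial_n(\mathrm{Id})\wedge Y^{\wedge n}\bigr)_{h\Sigma_n}. \]
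The mod $2$ homology of a spectral Lie algebra has a bracket of degree
$-1$ and unary operations $\Q^j$ of degree $j-1$. Antol\'{\i}n
Camarena \cite{AC} listed the identities they satisfy. He proved that,
for a simply-connected space $X$, the homology of
$F_{\idop}(\Sigma^\infty X)$ is freely generated by $\tilde H_\ast(X)$
subject to those identities.

His proof starts from the case of a sphere. That case consists of the
calculation of Arone and Mahowald \cite{AM} and of Behrens's
description of it by operations \cite{Behrens}, which uses a transfer
formula of Priddy and Kuhn. Wedges of spheres are then treated with the
Hilton--Milnor theorem, as differentiated by Arone and Kankaanrinta
\cite{AK}, and the answer is compared with a model of the free object
built on a Hall basis.

Here we prove the theorem (see Theorem \ref{t:main}) with none of these
ingredients. All we need to know about $\idop$ is that its homology is
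the shifted Lie operad. The main tool is Lazard elimination: in a free
Lie algebra, the ideal generated by some of the generators is free on
an explicit set of brackets. For one generator, elimination gives an
exact sequence relating the homology to a shifted copy of itself, and a
basis follows by induction on degree. For several generators, it lets
us remove them one at a time. Behrens's relations come from applying
the Jacobi identity inside $[1,[2,[3,4]]]$.

\subsection{Some related work}

The results proved here are known; our contribution is the proof.
Zhang \cite[Section 2]{Zhang} extended the theorem to all spectra,
starting from the same inputs as \cite{AC}. At odd primes, Kjaer
\cite{Kjaer} found a basis, and Konovalov \cite{Konovalov} obtained the
relations from the lambda algebra; like us, Konovalov works with
homotopy orbits of the ordinary Lie operad. Knudsen and Li \cite{KL}
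have reproved the vanishing part of the Arone--Mahowald theorem using
configuration spaces, and Nuiten and Fu \cite{NF} study related free
Lie algebras with the bar spectral sequence.

Proposition \ref{p:split} is a single step of the algebraic
Hilton--Milnor decomposition, for which see Arone and Brantner
\cite[Theorem 3.15 and Corollary 5.13]{AB}. The sequence \eqref{e:ehp}
is modeled on James's EHP sequence. Versions of the latter for the
Goodwillie layers appear in \cite[Proposition 4.7]{AM} and
\cite[Chapter 2]{Behrens}, and Behrens computes their effect on the
$\Q^j$. In those papers the sequence supplements the calculation for
odd spheres, while here it replaces that calculation. Blans and Heuts
\cite{BH} obtain both the EHP sequence and the Hilton--Milnor splitting
for spectral Lie algebras from the chain rule in Goodwillie calculus.
Finally, encoding Adem relations as a symmetry of a generating function
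is an idea of Bullett and Macdonald \cite{BM}.

\section{A chain model for spectral Lie algebras}\label{s:model}

Vector spaces, complexes and homology are over $\F$, and gradings are
by $\mathbb{Z}$. Let $\sLie$ be the operad generated by a symmetric
bracket of degree $-1$ satisfying the Jacobi identity. Thus $\sLie(n)$
is the multilinear part $\Lie(n)$ of the free Lie algebra on $n$
letters, placed in degree $1-n$. Ching \cite[Section 9]{Ching} shows
that $H_\ast(\idop)\cong\sLie$ as operads.

The $\infty$-categories of $\HF$-modules and of complexes are
symmetric monoidally equivalent \cite[Theorem 7.1.2.13]{HA}. After an
operadic shift, all terms of $\HF\wedge\idop$ lie in the full symmetric
monoidal subcategory of vector spaces in degree $0$. So this operad is
equivalent to its homology $\sLie$.

To compute homotopy orbits we use the Barratt--Eccles operad $\cE$ in
complexes \cite{BF}. Each $\cE(n)$ is a free $\F\Sigma_n$-resolution of
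$\F$, and composition respects the augmentations. We have $\cE(1)=\F$,
and $\cE(2)$ is free on elements $e_i$ of degree $i\ge0$ with
$de_i=(1+(12))e_{i-1}$; we put $e_i=0$ for $i<0$. Let
$\cP(n)=\cE(n)\otimes\sLie(n)$. The free $\cP$-algebra monad
\[ F(V)=\bigoplus_{n\ge1}\cP(n)\otimes_{\Sigma_n}V^{\otimes n} \]
preserves quasi-isomorphisms and models the free
$(\HF\wedge\idop)$-algebra monad.

A $\cP$-algebra $C$ has a structure map
$\theta:\cE(2)\otimes_{\Sigma_2}C^{\otimes2}\to C$ of degree $-1$. The
operations of \cite{AC} on $H_\ast(C)$ are given on cycles by
\[ [x,y]=\theta(e_0\otimes x\otimes y),\qquad
  \Q_ix=\theta(e_i\otimes x\otimes x),\qquad \Q^jx=\Q_{j-|x|}x. \]
The bracket is symmetric and satisfies the Jacobi identity because
$H_\ast(\cP)=\sLie$. Each $\Q^j$ is additive because
$e_i\otimes(x\otimes y+y\otimes x)$ is the boundary of
$e_{i+1}\otimes x\otimes y$. Since a complex over a field is
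quasi-isomorphic to its homology, for any spectrum $Y$ there is an
isomorphism
\begin{equation}\label{e:model}
  H_\ast(F_{\idop}(Y))\cong H_\ast F(H_\ast Y)
\end{equation}
that respects the operations and the inclusion of $H_\ast Y$.

\begin{lemma}\label{l:connecting}
  The connecting homomorphism of a short exact sequence of
  $\cP$-algebras commutes with every $\Q^j$.
\end{lemma}

\begin{proof}
  We use May's formula \cite{May}. Let $c$ lift a cycle $x$ of the
  quotient, and let $i=j-|c|$. Then
  $\theta(e_i\otimes c\otimes c+e_{i+1}\otimes c\otimes dc)$ lifts
  $\Q^jx$, and its boundary is
  $\theta(e_{i+1}\otimes dc\otimes dc)=\Q^j(dc)$.
\end{proof}

Write $F_n$ for the free $\cP$-algebra on a cycle $\iota_n$ of degree
$n$. Its $w$-th summand, which we call the part of \emph{weight} $w$,
is $\cP(w)_{\Sigma_w}$ shifted by $nw$. As there are no signs, the
various $F_n$ differ only by a \emph{regrading}, which commutes with
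the lower-indexed operations $\Q_i$.

\section{Lie algebras in symmetric sequences}

A \emph{symmetric sequence} $M$ assigns a complex $M(S)$ to each
nonempty finite set $S$, functorially in bijections; the size of $S$ is
the \emph{arity}. The tensor product is
$(M\otimes N)(S)=\bigoplus_{S=I\sqcup J}M(I)\otimes N(J)$. Following
Barratt \cite{Barratt}, we call an $\sLie$-algebra in symmetric
sequences a \emph{twisted Lie algebra}. We write $L(M)$ for the free
one on $M$.

The functor
\[ \|M\|=\bigoplus_{n\ge1}\cE(n)\otimes_{\Sigma_n}M(n) \]
is exact. It takes twisted Lie algebras to $\cP$-algebras: one composes
in $\cE$ and brackets in $M$. A complex $V$ can be placed in arity $1$,
and then $\|L(V)\|=F(V)$. More generally:

\begin{lemma}\label{l:free}
  The map of $\cP$-algebras $F(\|M\|)\to\|L(M)\|$ is a
  quasi-isomorphism.
\end{lemma}

\begin{proof}
  In arity $n$, the sequence $L(M)$ has a summand
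  $R=\sLie(r)\otimes M(S_1)\otimes\cdots\otimes M(S_r)$ for each
  partition $\{S_1,\dots,S_r\}$ of $\{1,\dots,n\}$. Choose a partition
  in each $\Sigma_n$-orbit, and let $G$ be its stabilizer. Our map is
  the sum of the maps
  \[ \bigl(\cE(r)\otimes\cE(S_1)\otimes\cdots\otimes\cE(S_r)\bigr)
    \otimes_GR\longrightarrow\cE(n)\otimes_GR. \]
  Each is induced by an augmented map between free $\F G$-resolutions
  of $\F$, so it is a homotopy equivalence.
\end{proof}

\begin{lemma}[Lazard elimination]\label{l:lazard}
  Let $A$ and $B$ be symmetric sequences of graded vector spaces. Then
  $L(A\oplus B)=L(A)\oplus L(N)$, where $L(N)$ is the ideal generated
  by $B$ and $N=\bigoplus_{r\ge0}(\Sigma^{-1}A)^{\otimes r}\otimes B$
  is embedded by
  \[ a_1\otimes\cdots\otimes a_r\otimes b\longmapsto
    \ad(a_1)\cdots\ad(a_r)b. \]
\end{lemma}

\begin{proof}
  For ordinary free Lie algebras this is
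  \cite[Chapter II, \S2.9, Proposition 10]{Bourbaki}. Its multilinear
  part in $p$ letters of the first kind and $q$ of the second is an
  isomorphism of $\Sigma_p\times\Sigma_q$-modules. Tensor it over that
  group with $A^{\otimes p}\otimes B^{\otimes q}$, shift, and sum over
  $p$ and $q$.
\end{proof}

\begin{proposition}\label{p:split}
  Let $V=\F x\oplus U$ be a graded vector space. Let $U'$ have as a
  basis the symbols $\ad(x)^ru$, where $r\ge0$ and $u$ runs through a
  homogeneous basis of $U$. Sending each generator to a cycle
  representing the class it names gives an isomorphism
  \[ H_\ast F(\F x)\oplus H_\ast F(U')\xrightarrow{\ \cong\ }
    H_\ast F(V). \]
\end{proposition}

\begin{proof}
  Apply Lemma \ref{l:lazard} to $A=\F x$ and $B=U$ in arity $1$. The
  module $N(r+1)$ is free over $\F\Sigma_{r+1}$ on the $\ad(x)^ru$, so
  $H_\ast\|N\|=U'$. Now apply Lemma \ref{l:free}.
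\end{proof}

\section{Relations among the homology operations}

For integers $a$ and $b$, we let $\binom ab$ be the coefficient of
$t^b$ in the power series $(1+t)^a$.

\begin{definition}\label{d:allowable}
  An \emph{allowable $\Qs$-$\sLie$-algebra} is a graded $\sLie$-algebra
  with linear operations $\Q^j$ of degree $j-1$, for $j\in\mathbb{Z}$,
  such that for homogeneous $x$ and $y$:
  \begin{enumerate}
  \item[(A1)] $\Q^{|x|}x=[x,x]$;
  \item[(A2)] $[x,\Q^jy]=0$;
  \item[(A3)] $\Q^r\Q^sx=\sum_{k\ge0}\binom{2s-r+1+2k}{k}
    \Q^{2s+1+k}\Q^{r-s-1-k}x$ if $r\le2s$;
  \item[(A4)] $\Q^{j_1}\cdots\Q^{j_m}x=0$ if $m\ge1$ and
    $j_1<j_2+\cdots+j_m+|x|$.
  \end{enumerate}
  The sum in (A3) is finite by (A4). We write $\cA(V)$ for the free
  such algebra on a graded vector space $V$.
\end{definition}

\begin{remark}\label{r:agree}
  In \cite{AC} the $\Q^j$ have $j\ge0$ and act in positive degrees, and
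  (A3) is imposed for $s<r\le2s$, with the sum stopping at $k=r-s-1$.
  In positive degrees this is equivalent to our definition, since (A4)
  kills the extra operations, the extra terms, and both sides of the
  extra relations. With either definition the positive part is a
  subalgebra. So for positively graded $V$, our $\cA(V)$ is the free
  algebra of \cite{AC}.
\end{remark}

\begin{theorem}\label{t:allowable}
  The homology of a $\cP$-algebra is an allowable $\Qs$-$\sLie$-algebra.
\end{theorem}

\begin{proof}
  The definitions give (A1), and (A4) for $m=1$. We prove (A3) in Lemma
  \ref{l:adem} below.

  It suffices to check (A2) in $F(\F x\oplus\F y)$. Eliminate $y$ using
  Proposition \ref{p:split}. The part of the homology that involves $x$
  once and $y$ twice is then spanned by $\ad(y)^2x$. So $[x,\Q^jy]$
  vanishes for degree reasons unless $j=|y|$. In that case it is
  $[x,[y,y]]=2[y,[y,x]]=0$.

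  For (A4) with $m\ge2$ we use induction on $m$. Put $r=j_1$, $s=j_2$
  and $e=j_3+\cdots+j_m+|x|$. If $s<e$, then already
  $\Q^{j_2}\cdots\Q^{j_m}x=0$. Otherwise $r<s+e\le2s$, so (A3) applies.
  Each resulting term has second index $r-s-1-k<e$ and therefore
  vanishes.
\end{proof}

We will need one classical formula. Let
$D=\Sigma_2\wr\Sigma_2\subset\Sigma_4$ be the stabilizer of the
partition $12|34$. Let $\Gamma\subset D$ consist of the identity and the
three double transpositions. Write $\alpha,\beta,\gamma$ for the nonzero
elements of $H^1(\Gamma)$, where $\alpha$ vanishes on $\tau=(12)(34)$.
Then for $h\in H^\ast(D)$,
\begin{equation}\label{e:steenrod}
  h|_\Gamma=\sum_{i,j\ge0}h(e_i\otimes e_j\otimes e_j)\,
  \alpha^i(\beta\gamma)^j.
\end{equation}
This is Steenrod's calculation of the diagonal in a quadratic
construction \cite[Chapters VII--VIII]{SE}: transfers from
$\Sigma_2\times\Sigma_2$ restrict to zero, and the total square of
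$\beta^j$ is $(\beta^2+\alpha\beta)^j=(\beta\gamma)^j$.

\begin{lemma}\label{l:adem}
  Relation \textup{(A3)} holds in the homology of any $\cP$-algebra.
\end{lemma}

\begin{proof}
  By naturality we may take $x=\iota_n\in H_\ast F_n$. Put $j=s-n$ and
  $i=r-s-n+1$, so that the left side is $\Q_i\Q_j\iota_n$. If $j<0$ or
  $i\le0$, every term on the right vanishes because $r-s-1-k<n$. The
  left side vanishes too, by (A1) and (A2) in the case $i=0$. So assume
  $i\ge1$ and $j\ge0$, and put $p=i+2j$. Substituting $l=i-2-k$ turns
  (A3) into
  \begin{equation}\label{e:lower}
    \Q_i\Q_j\iota_n=\sum_l\binom{i+j-2l-2}{i-l-2}\Q_{p-2l}\Q_l\iota_n.
  \end{equation}

  This is an equation in $H_p(\Sigma_4;\Lie(4))$. Fix an element $f$ of
  the dual space $\Ext^p_{\Sigma_4}(\Lie(4),\F)$ and put
  $c_l=f(\Q_{p-2l}\Q_l\iota_n)$. By the definition of composition in
  $\cP$, the class $\Q_{p-2l}\Q_l\iota_n$ is the image of
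  $e_{p-2l}\otimes e_l\otimes e_l\in H_p(D)$ under the $D$-map
  $\omega:\F\to\Lie(4)$ that picks out $[[1,2],[3,4]]$. So
  \eqref{e:steenrod} gives
  \[ (\omega^\ast f)|_\Gamma=\sum_lc_l\,\alpha^{p-2l}(\beta\gamma)^l. \]

  Let $\lambda=[1,[2,[3,4]]]$. The Jacobi identity gives
  $(1+\tau)\lambda=\omega$. As $\Gamma$ fixes $\omega$, the sum $\nu$
  of the elements of $\Gamma$ kills $\lambda$. Thus $\omega$ factors
  through $\Gamma$-maps
  \[ \F\xrightarrow{1+\tau}\F\Gamma/\nu\xrightarrow{\ \lambda\ }
    \Lie(4). \]
  The extension $\F\to\F\Gamma\to\F\Gamma/\nu$ identifies
  $\Ext^p_\Gamma(\F\Gamma/\nu,\F)$ with $H^{p-1}(\Gamma)$. Let
  $g\in H^{p-1}(\Gamma)$ correspond to $\lambda^\ast f$. The pullback
  of this extension along $1+\tau$ is the permutation module on
  $\Gamma/\langle\tau\rangle$, whose class is $\alpha$. Hence
  $(\omega^\ast f)|_\Gamma=\alpha g$, that is,
  \[ g=\sum_lc_l\,\alpha^{p-2l-1}(\beta\gamma)^l. \]

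  The cycle $\sigma=(234)$ normalizes $\Gamma$ and permutes
  $\alpha,\beta,\gamma$ cyclically. Since $f$ is defined over
  $\Sigma_4$, replacing $\lambda$ by $\sigma\lambda$ replaces $g$ by
  $\sigma g$. So the Jacobi identity
  $\lambda+\sigma\lambda+\sigma^2\lambda=0$ implies
  \[ g+\sigma g+\sigma^2g=0. \]

  It remains to read off a coefficient. Set $\alpha=\beta+\gamma=1$,
  $t=\beta\gamma$ and $\pi_m=\beta^m+\gamma^m$ for $m\in\mathbb{Z}$.
  The last equation becomes
  \[ \sum_lc_l\,t^l=\sum_lc_l\,t^l\,\pi_{p-1-3l}. \]
  We have $\pi_m=\sum_b\binom{m-b-1}{m-2b-1}t^b$, because both sides
  equal $0$ for $m=0$ and $1$ for $m=1$, and both satisfy
  $\pi_m=\pi_{m-1}+t\pi_{m-2}$. Comparing coefficients of $t^j$ now
  gives $c_j=\sum_l\binom{i+j-2l-2}{i-l-2}c_l$. Since $f$ was
  arbitrary, this proves \eqref{e:lower}.
\end{proof}

\section{Homology of free spectral Lie algebras}

Theorem \ref{t:allowable} provides a canonical map
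$\phi_V:\cA(V)\to H_\ast F(V)$ for each graded vector space $V$.

\begin{theorem}\label{t:main}
  For every spectrum $Y$, the canonical map
  \[ \cA(H_\ast Y)\longrightarrow H_\ast(F_{\idop}(Y)) \]
  is an isomorphism. In particular, for a simply-connected space $X$,
  the mod $2$ homology of $F_{\idop}(\Sigma^\infty X)$ is the free
  allowable $\Qs$-$\sLie$-algebra on $\tilde H_\ast(X)$.
\end{theorem}

By Remark \ref{r:agree}, the second statement is the main theorem of
\cite{AC}. By \eqref{e:model}, we must show that $\phi_V$ is always an
isomorphism. We begin with the case $\dim V=1$.

\subsection{The case of a sphere}\label{s:sphere}

A \emph{CU monomial} (for ``completely unadmissible'') on a class $x$
is an expression $\Q^Jx=\Q^{j_1}\cdots\Q^{j_m}x$ with $j_i>2j_{i+1}$
and $j_m\ge|x|$. We allow $m=0$, and say that the monomial has weight
$2^m$.

The CU monomials span $\cA(\F\iota_n)$. Indeed, arbitrary monomials
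span it by (A1) and (A2). Applying (A3) lowers $J$ in the lexicographic
order read from the right, and (A4) leaves only finitely many $J$ of a
given length and sum, so rewriting terminates. It is therefore enough
to show that the CU monomials form a basis of $H_\ast F_n$. Regrading
from $F_0$ to $F_n$ adds $2^{m-i}n$ to $j_i$, so it matches the CU
monomials on the two sides. We may thus take $n=0$.

Consider $L(\F a\oplus\F b)$, where $a$ and $b$ have arity $1$,
$|a|=0$, $|b|=1$ and $db=a$. Let $G_1$ be the kernel of the map to
$L(\F b)$ that kills $a$. Since $F(\F a\oplus\F b)$ is acyclic, the
connecting homomorphism is an isomorphism
\begin{equation}\label{e:loop}
  H_{\ast+1}F_1\xrightarrow{\ \cong\ }H_\ast\|G_1\|.
\end{equation}

By Lemma \ref{l:lazard}, if we ignore the differential then $G_1$ is
free on the \emph{words}
\[ \wo{s_1\cdots s_m}=\ad(b_{s_1})\cdots\ad(b_{s_{m-1}})a_{s_m}. \]
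There is one word for each ordering $v=s_1\cdots s_m$ of a nonempty
finite set $S$, and all words have degree $0$. The differential is
\begin{equation}\label{e:d}
  d\wo{v}=\sum_{\{I,J\}}\bigl[\wo{v|_I},\wo{v|_J}\bigr],
\end{equation}
summed over the unordered partitions of $S$ into two nonempty sets.
This follows by induction from
$d[b_s,\wo v]=[\wo s,\wo v]+[b_s,d\wo v]$.

Let $q$ be a power of $2$. By \eqref{e:d}, the words of length not
divisible by $q$ generate a differential ideal of $G_1$. Let $G_q$ be
the quotient, which is freely generated by the remaining words. Its
lowest term $G_q(q)$ is the regular representation, so any word of
length $q$ determines the same class $y_q\in H_0\|G_q\|$. Note that
\eqref{e:loop} sends $\iota_1$ to $y_1$. Let $K_q$ be the kernel of
$G_q\to G_{2q}$. It contains $G_q(q)$, so we may also regard $y_q$ as a
class in $H_0\|K_q\|$.

\begin{lemma}\label{l:kernel}
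  The map $F_0\to\|K_q\|$ sending $\iota_0$ to a cycle representing
  $y_q$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Call a word in $G_q$ \emph{even} or \emph{odd} according to the
  parity of its length divided by $q$. By Lemma \ref{l:lazard},
  $K_q=L(N)$ as a graded twisted Lie algebra, where $N$ has basis the
  elements
  \[ \ad\wo{v_1}\cdots\ad\wo{v_r}\,\wo v,\qquad
    v_1,\dots,v_r\text{ even},\quad v\text{ odd}. \]
  By \eqref{e:d}, $d=d_0+d_2$, where $d_i$ raises the number of odd
  words by $i$. Filter $K_q$ by that number. The filtration is finite
  in each arity, and the associated graded object is $L(N,d_0)$. We
  will show that $\|(N,d_0)\|$ is acyclic in arities greater than $q$.
  Given this, Lemma \ref{l:free} shows that
  $\|L(G_q(q))\|\to\|K_q\|$ is a quasi-isomorphism on associated graded
  complexes, hence a quasi-isomorphism. The same lemma identifies its
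  source with $F_0$.

  Each $N(n)$ is a bounded complex of free $\F\Sigma_n$-modules, so we
  may replace $\|N\|$ by the coinvariants. These have a basis of
  symbols $(m_1,\dots,m_r;m)$ recording the lengths $m_i$ of $v_i$ and
  $m+q$ of $v$. Here $m_i>0$ and $m\ge0$ are multiples of $2q$. Using
  $\ad[x,y]=\ad(x)\ad(y)+\ad(y)\ad(x)$, we find
  \begin{align*}
    d_0(m_1,\dots,m_r;m)
    ={}&\sum_{i}\sum_{0<c<m_i}\binom{m_i}{c}
         (m_1,\dots,c,m_i-c,\dots,m_r;m)\\
       &+\sum_{0<c\le m}\binom{m+q}{c}(m_1,\dots,m_r,c;m-c),
  \end{align*}
  where $c$ runs through multiples of $2q$. By Lucas's theorem,
  $\binom{m+q}{c}\equiv\binom mc$ modulo $2$. So this is the acyclic
  cobar complex of a polynomial Hopf algebra on one generator.
  Explicitly, let
  $h(m_1,\dots,m_r;0)=(m_1,\dots,m_{r-1};m_r)$ for $r\ge1$, and let $h$
  vanish on the other symbols. Then $d_0h+hd_0$ is the identity in
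  arities greater than $q$.
\end{proof}

Let $M(w)$ be the weight $w$ part of $H_\ast F_0$. Let $Y_q(w)$ be the
arity $qw$ part of $H_\ast\|G_q\|$, which is zero unless $w$ is an
integer. By the lemma, the long exact sequence of
$K_q\to G_q\to G_{2q}$ takes the form
\begin{equation}\label{e:ehp}
  \cdots\to Y_{2q}(w/2)\xrightarrow{P}M(w)\xrightarrow{E}Y_q(w)
  \to Y_{2q}(w/2)\xrightarrow{P}\cdots,
\end{equation}
where $E$ preserves degree and $P$ is the connecting homomorphism. In
$G_q$, the boundary of a word of length $2q$ is a sum of
$\binom{2q-1}{q-1}$ terms, each representing $[y_q,y_q]$. This number
is odd, so $P(y_{2q})=[\iota_0,\iota_0]=\Q^0\iota_0$. Naturality and
Lemma \ref{l:connecting} now give
\begin{equation}\label{e:maps}
  E(\Q^J\iota_0)=\Q^Jy_q,\qquad P(\Q^Jy_{2q})=\Q^J\Q^0\iota_0.
\end{equation}

Call a CU monomial on a class of degree $0$ \emph{positive} if it does
not end in $\Q^0$. The nonpositive CU monomials on $\iota_0$ of weight
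$w$ are exactly the $\Q^J\Q^0\iota_0$ with $J$ positive of weight
$w/2$. Part (a) of the next proposition finishes the case of a sphere.

\begin{proposition}\label{p:sphere}
  For every integer $w\ge1$:
  \begin{enumerate}
  \item[(a)] the CU monomials of weight $w$ on $\iota_0$ form a basis
    of $M(w)$;
  \item[(b)] for every $q$, the positive CU monomials of weight $w$ on
    $y_q$ form a basis of $Y_q(w)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We use induction on $w$, the case $w=1$ being clear. Let $w>1$. By
  the inductive hypothesis and \eqref{e:maps}, $P$ carries a basis of
  $Y_{2q}(w/2)$ to the family of nonpositive CU monomials in $M(w)$.
  (For odd $w$ both families are empty.) So these monomials span the
  kernel of $E$.

  Take $q=1$. Compose $E$ with the inverse of \eqref{e:loop}, and then
  with the regrading from $F_1$ to $F_0$. We obtain a map
  $\epsilon:M(w)\to M(w)$ with three properties:
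  \begin{itemize}
  \item it lowers degree by $w-1>0$;
  \item its kernel is spanned by the nonpositive CU monomials;
  \item it carries the family of positive CU monomials bijectively to
    the family of all CU monomials.
  \end{itemize}
  The last holds because \eqref{e:loop} commutes with the $\Q^j$, and
  the positive sequences $J$ are exactly those that give CU monomials
  on $\iota_1$.

  Since $M(w)$ is bounded below, we can show by induction on degree
  that the CU monomials span it. Given a homogeneous $z$, the class
  $\epsilon z$ lies in their span. So $\epsilon z=\epsilon z'$ for a
  sum $z'$ of positive monomials, and $z-z'$ is a sum of nonpositive
  ones.

  It follows that $\epsilon$, and hence $E$, is onto. By exactness $P$
  is injective, so the nonpositive monomials are linearly independent.
  Suppose there were a nontrivial linear relation among the CU
  monomials, and take one of least degree. It would have to involve a
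  positive monomial, so $\epsilon$ would turn it into a nontrivial
  relation of lower degree. This contradiction proves (a).

  Finally, (a) shows that $P$ is injective for every $q$. Hence $E$
  identifies $Y_q(w)$ with the quotient of $M(w)$ by the nonpositive
  monomials, which proves (b).
\end{proof}

\subsection{The general case}

Both $\cA$ and $H_\ast F$ commute with filtered colimits, so it is
enough to treat finite-dimensional $V$. For the induction we allow any
$V$ with a homogeneous basis whose elements have been given positive
integer weights, with finitely many of each weight. Brackets add
weights and the $\Q^j$ double them. The relations (A1)--(A4) are
homogeneous and additive in each variable, so $\cA(V)$ is graded by
weight, and $\phi_V$ preserves weight. We fix $w$ and show that $\phi_V$
is an isomorphism in weight $w$.

Choose a basis element $x$ of least weight, let $U$ be the span of the
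others, and form $U'$ as in Proposition \ref{p:split}. There is a
commutative square of weight-preserving maps
\[ \xymatrix{
    \cA(\F x)\oplus\cA(U') \ar[r] \ar[d]_{\phi_{\F x}\oplus\phi_{U'}}
    & \cA(V) \ar[d]^{\phi_V} \\
    H_\ast F(\F x)\oplus H_\ast F(U') \ar[r]^-{\cong} & H_\ast F(V).
  } \]

The top map is onto. To see this, let $B$ and $I$ be the images of its
two summands; both are subalgebras. The operator $\ad(x)$ preserves the
image of $U'$, is a derivation of the bracket, and kills every $\Q^jy$.
So it preserves $I$. Also, $B$ is spanned by $x$ and elements of the
form $\Q^jy$, which are central. Thus $B+I$ is a subalgebra. It
contains $V$, so it is all of $\cA(V)$.

We know from Section \ref{s:sphere} that $\phi_{\F x}$ is an
isomorphism. If $\phi_{U'}$ is an isomorphism in weight $w$, then in
that weight the top map is also injective, and so $\phi_V$ is an
isomorphism. We may therefore replace $V$ by $U'$. This removes one
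generator of least weight and adds only generators of greater weight,
finitely many of each. After finitely many such steps there are no
generators of weight at most $w$, and then both sides vanish in weight
$w$. This proves Theorem \ref{t:main}. \qed

\end{document}
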